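\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ir}{ir}
\numberwithin{equation}{section}

\title[Infinitely many exotic contact boundaries]{Infinitely many exotic contact boundaries for every Stein domain of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

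\begin{document}

\begin{abstract}
We show that every Stein domain of complex dimension $n\geq 3$ is almost symplectomorphic to infinitely many Stein domains whose boundaries are pairwise non-contactomorphic. Nothing is assumed about the homology or the first Chern class, so the ball is included. For $n=2$ the statement fails for every Stein domain. The boundaries are told apart by counting idempotents in the Rabinowitz Floer homology of their Liouville fillings. The main tool is a splitting of this ring, valid for every Liouville filling of a contact connected sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies a numerical invariant of Liouville fillable contact manifolds. For a $\Z/2$-graded commutative ring $A$, let $\rho(A)\in\{0,1,\dots,\infty\}$ be the supremum of the sizes of sets of pairwise orthogonal, nonzero, even idempotents of $A$. The \emph{idempotent rank} of a Liouville fillable contact manifold $M$ is
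\[
\ir(M):=\min\{\,\rho(RFH(X))\mid X\text{ is a Liouville filling of }M\,\},
\]
where $RFH(X)$ is the Rabinowitz Floer homology ring with rational coefficients (Section~\ref{ss:support}). This is a contact invariant by definition, and the difficulty is to compute it. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $W$ be a connected almost Weinstein domain of dimension $2n\geq 6$. There are Stein domains $V_0,V_1,V_2,\dots$ such that
\begin{itemize}
\item every $V_k$ is almost symplectomorphic to $W$,
\item $\ir(\p V_k)=k$.
\end{itemize}
In particular, the boundaries $\p V_k$ lie in one almost contact class and are pairwise non-contactomorphic.
\end{theorem}

\begin{corollary}
For every $n\geq 3$, the ball $D^{2n}$ carries infinitely many Stein structures whose boundaries are pairwise non-contactomorphic.
\end{corollary}

\begin{remark}
The hypotheses cannot be weakened. Every Stein domain is almost Weinstein. For $n=2$ the conclusion fails for every $W$, because a closed $3$-manifold has only finitely many Stein fillable contact structures up to contactomorphism; this follows from \cite{CGH} and \cite{Gay}, see \cite[Remark 2.3]{AY}.
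\end{remark}

Exotic contact spheres of high dimension go back to Eliashberg \cite{El} and Ustilovsky \cite{Us}. McLean \cite{Mc1} found infinitely many Stein structures on $\C^n$, $n\geq4$, and distinguished them by counting idempotents in symplectic homology. Building on this, Cieliebak and Eliashberg \cite{CE} showed that every almost Weinstein domain of dimension at least $6$ has infinitely many non-symplectomorphic Stein structures. As Lazarev points out \cite[Remark 1.10]{La}, this leaves open whether the contact boundaries differ. For $n\geq 8$, McLean \cite{Mc2} obtained three different contact spheres bounding Stein balls. Lazarev \cite[Theorem 1.14]{La} gave the first infinite families of almost symplectomorphic Stein domains with distinct boundaries. They require $n\geq4$ and $c_1=0$, and they live on $W\natural P$ for a certain plumbing $P$ of copies of $T^*S^n$.

The work closest to ours is that of Zhao \cite{Zh}. He turned the idempotents of symplectic homology into an invariant of strongly asymptotically dynamically convex contact manifolds. For $n>8$ he deduced the existence of arbitrarily large finite families of almost symplectomorphic Stein domains with distinct boundaries and with reduced homology in degrees $n-1$ and $n$ only. Theorem~\ref{thm:main} gives an infinite family, for every $n\geq3$, in every almost symplectic class that contains a Stein domain. It also removes the hypothesis $c_1=0$ from Lazarev's result \cite[Theorem 1.9]{La} that a Stein fillable almost contact class in dimension at least $5$ contains infinitely many contact structures.

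\begin{remark}
We do not use dynamical convexity, and we do not claim that $\rho(RFH(X))$ is independent of the filling $X$. We prove a lower bound for all fillings and find one that attains it. The $V_k$ are formed like the examples of Cieliebak and Eliashberg, but from a different exotic ball. We do not decide whether the boundaries of McLean's original examples are distinct.
\end{remark}

\subsection{Sketch of the proof}

In Section~\ref{s:model} we define an explicit open contact manifold $G$ of dimension $2n-1$. We say that a contact manifold \emph{contains $G$} if it has a non-dense open subset that is contactomorphic to $G$, preserving coorientations. Theorem~\ref{thm:main} follows from two results.

\begin{theorem}\label{thm:split}
Let $M_0,\dots,M_k$ be closed connected contact manifolds of dimension $2n-1\geq5$, and let $X$ be any Liouville filling of $M_0\#\cdots\#M_k$. There is a ring isomorphism
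\[
RFH(X)\cong R_0\times\dots\times R_k
\]
with the following properties:
\begin{enumerate}
\item if $M_i$ contains $G$, then $R_i\neq0$;
\item if $X=X_0\natural\cdots\natural X_k$ with $\p X_i=M_i$, then $R_i\cong RFH(X_i)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ball}
For every $n\geq3$ there is a Weinstein domain $E$ such that
\begin{itemize}
\item $E$ is diffeomorphic to $D^{2n}$,
\item $\p E$ contains $G$,
\item $\rho(RFH(E))=1$.
\end{itemize}
\end{theorem}

To prove Theorem~\ref{thm:split}, we place the neck of the connected sum inside a Reeb invariant region. That region is a union of two Poisson commuting sets, each displaceable inside the symplectization, and so inside every filling. The Mayer--Vietoris theorem of Varolgunes \cite{Va} then allows us to remove it. This use of Mayer--Vietoris and displacement on a contact boundary is modelled on Sun, Uljarevi\'c and Varolgunes \cite{SUV}. For property (1), the symplectization of $G$ contains a Lagrangian torus that bounds no holomorphic disc below any prescribed area, whatever the filling is. We conclude by the argument of Viterbo and Seidel--Smith \cite[\S5]{Se}. For $c_1=0$, the product formula in (2) also follows from the handle attaching theorem in \cite{CO}.

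As in \cite{Mc1} and \cite{Zh}, the ball $E$ is obtained by attaching handles to the complement of a Brieskorn variety. Here the variety is the cuspidal cubic, and we first multiply its complement by $T^*\T^{n-2}$. Theorem~\ref{thm:ball} is proved in Sections~\ref{s:ball} and~\ref{s:finite}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W_{\mathrm{flex}}$ be a flexible Weinstein structure in the almost symplectic class of $W$. Then $RFH(W_{\mathrm{flex}})=0$ (Section~\ref{ss:flex}). Let $V_k$ be a Stein domain Weinstein homotopic to
\[
W_{\mathrm{flex}}\natural\underbrace{E\natural\cdots\natural E}_{k}.
\]
Since $E$ is a ball, $V_k$ is almost symplectomorphic to $W$. The number $\rho$ is additive on finite products of rings and vanishes only on the zero ring. By Theorem~\ref{thm:split}(1) and Theorem~\ref{thm:ball}, every Liouville filling $X$ of $\p V_k$ has $\rho(RFH(X))\geq k$. By Theorem~\ref{thm:split}(2), equality holds for $X=V_k$. Hence $\ir(\p V_k)=k$.

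Finally, reversing the direction of loops identifies the Floer theories of $(X,\lambda)$ and $(X,-\lambda)$. So $\ir$ is also preserved by contactomorphisms that reverse the coorientation.
\end{proof}

\section{Background}

\subsection{Conventions and notation}

Let $(X,\lambda)$ be a Liouville domain with boundary $M$, completion $\wh X$ and Liouville field $Z$. The complement of the skeleton in $\wh X$ is the symplectization of $M$. A \emph{cross-section} is a hypersurface $\Sigma$ that meets every trajectory of $Z$ in the symplectization once and transversally. It bounds a Liouville domain with completion $\wh X$. We write $r_\Sigma$ for the function on the symplectization with $Zr_\Sigma=r_\Sigma$ and $r_\Sigma|_\Sigma=1$. A \emph{Liouville subdomain} of $\wh X$ is a compact domain along whose boundary $Z$ points outwards.

Floer groups have coefficients in $\Q$, are $\Z/2$-graded, and include all free homotopy classes of loops. Hamiltonians are nondegenerate and linear at infinity. The action of a loop is
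\[
\cA_H(x)=\int_{S^1}x^*\lambda-\int_{S^1}H(t,x(t))\,dt .
\]
The differential and the continuation maps for $H\leq H'$ do not increase it. When the canonical bundle is trivialized, we use the degree $n-\mu_{CZ}$, which is additive under products. We write $\T^d=\R^d/\Z^d$.

\subsection{Symplectic homology with support}\label{ss:support}

For a compact set $K\subset\wh X$ and $a<b$, put
\[
SH^{(a,b]}(K)=\varinjlim_{H|_{S^1\times K}<0}HF^{(a,b]}(H),
\qquad
R(K)=\varinjlim_{b\to\infty}\ \varprojlim_{a\to-\infty}SH^{(a,b]}(K).
\]
Then $R(X)=SH(X)$ is symplectic homology, and $RFH(X):=R(\p X)$ is Rabinowitz Floer homology in the form of Cieliebak and Oancea \cite{CO}, with the limits taken over all degrees at once. For $c\geq 0$ there are \emph{shift maps}
\[
s_c:SH^{(a,b]}(K)\to SH^{(a+c,b+c]}(K),
\]
which induce the identity on $R(K)$.

We say that compact sets $K$ and $K'$ \emph{commute} if both are preimages of closed sets under one smooth map $\wh X\to\R^m$ whose components Poisson commute and have compact support. Disjoint compact sets commute. So do the subsets $\{\psi\leq c\}$ and $\{\psi\geq c\}$ of the boundary $\Sigma$ of a Liouville subdomain, if $\psi:\Sigma\to\R$ is invariant under the Reeb flow. To see this, extend $\psi$ invariantly under $Z$ and use the map $(\chi(r_\Sigma),\chi(r_\Sigma)\psi)$, where $\chi$ is a bump function that takes the value $1$ only at $1$.

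We use the following known properties.

\begin{enumerate}
\item[(P1)] \emph{Products} (\cite[\S10]{CO}, \cite{TV}, \cite{SUV}). There are pair-of-pants products
\[
SH^{(a,b]}(K)\otimes SH^{(a',b']}(K)\to SH^{(\max\{a+b',\,a'+b\},\,b+b']}(K),
\]
and a unit in $SH^{(a,b]}(K)$ for $a<0<b$. They make $R(K)$ a unital graded commutative ring. For $K'\subset K$ the restriction $R(K)\to R(K')$ is a unital ring map. In particular, $R(K)=0$ implies $R(K')=0$.

\item[(P2)] \emph{Subdomains and invariance} (\cite[\S5 and \S10]{CO}, \cite[\S1.1]{SUV}). For a Liouville subdomain $X'\subset\wh X$ there are ring isomorphisms $R(X')\cong SH(X')$ and $R(\p X')\cong RFH(X')$. The ring $RFH(X)$ is unchanged if $\p X$ is replaced by another cross-section, or if $\lambda$ is replaced by $\lambda+dg$ with $g$ compactly supported in $\wh X$. It is therefore invariant under Liouville homotopy.

\item[(P3)] \emph{Displacement} (\cite[\S4.2]{VaT}, \cite[\S1.1]{SUV}). If a compactly supported Hamiltonian diffeomorphism of $\wh X$ displaces $K$ from itself, then $R(K)=0$.

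\item[(P4)] \emph{Mayer--Vietoris} (\cite[Theorem 1.3.4]{Va}, and \cite{SUV} for open manifolds). If $K$ and $K'$ commute, there are exact sequences, natural in $(a,b]$,
\[
\cdots\to SH^{(a,b]}(K\cup K')\to SH^{(a,b]}(K)\oplus SH^{(a,b]}(K')\to SH^{(a,b]}(K\cap K')\to\cdots .
\]
In particular, $R(K\sqcup K')\cong R(K)\times R(K')$ for disjoint sets.
\end{enumerate}

\begin{remark}
In \cite{CO}, the condition $c_1=0$ serves only to give integer gradings. Properties (P3) and (P4) are stated in the references over the Novikov ring $\Lambda_{\geq0}$, and they translate as follows. Call the Novikov variable $q$. Varolgunes's complex for $K$ is a completed telescope in which a Floer solution is weighted by $q$ to the power of its drop in action. Give $q^tx$ the weight $\cA(x)+t$. Modulo $q^l$ the complex splits by weight, the summand of weight $b$ computes $SH^{(b-l,b]}(K)$, and multiplication by $q^c$ induces $s_c$. His Mayer--Vietoris theorem says that the total complex of the square of restriction maps is acyclic. That complex is torsion free, so it remains acyclic modulo $q^l$, and this is (P4). The displacement theorem says that the unit is killed by some $q^c$. So the unit vanishes in $SH^{(a,c]}(K)$ for all $a<0$, and this is (P3).
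\end{remark}

\begin{lemma}\label{lem:excise}
If $K$ and $N$ commute and $R(N)=0$, then the restriction $R(K\cup N)\to R(K)$ is a ring isomorphism.
\end{lemma}

\begin{proof}
There is $c>0$ such that the unit vanishes in $SH^{(a,c]}(N)$ for all $a<0$. The same then holds for $K\cap N$. Multiplying by the unit shows that $s_c=0$ on all the groups $SH^{(a,b]}(N)$ and $SH^{(a,b]}(K\cap N)$.

Let $f:SH^{(a,b]}(K\cup N)\to SH^{(a,b]}(K)$ denote restriction. By (P4), $s_{2c}$ kills the kernel of $f$, and for each $y$ there is an $x$ with $f(x)=s_cy$. So $f'(y):=s_{2c}x$ is well defined and natural in $(a,b]$. Both $ff'$ and $f'f$ equal $s_{3c}$. Hence $f'$ induces an inverse of $f$ on the limits.
\end{proof}

\subsection{Flexible Weinstein domains}\label{ss:flex}

An almost Weinstein domain of dimension $2n$ is a compact almost complex manifold with a Morse function that has the boundary as its maximal regular level and has no critical points of index greater than $n$. A Weinstein domain of dimension $2n\geq6$ is \emph{flexible} if it is built from subcritical handles and from $n$-handles attached along loose Legendrian links. We need three facts.
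\begin{itemize}
\item Every almost Weinstein domain of dimension at least $6$ has a flexible Weinstein structure in its almost symplectic class \cite[Theorem 13.1]{CE}.
\item Every Weinstein structure is homotopic to a Stein structure \cite[Theorem 1.1]{CE}.
\item A flexible Weinstein domain has $SH=0$ \cite[\S3]{MS}. By (P1) it then has $RFH=0$.
\end{itemize}

\section{The model domain and a non-vanishing theorem}\label{s:model}

Fix $n\geq3$ and put $d=n-1\geq2$.

\subsection{Definition and topology of $E_0$}

Let $F$ be the intersection of the curve $\{y^2=x^3+1\}\subset\C^2$ with a large ball, with the Liouville form $\lambda_F$ induced from $\C^2$. It is a surface of genus one with one boundary circle. The map $\phi(x,y)=(e^{2\pi i/3}x,-y)$ has order $6$ and preserves $\lambda_F$, so it extends to $\wh F$. Define
\[
\wh E_0=(\wh F\times\R^d\times\R^d)/\Z^d,\qquad
v\cdot(u,\theta,p)=(\phi^{v_1}u,\ \theta+v,\ p),\qquad
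\lambda=\lambda_F+p\,d\theta .
\]
This is the quotient of $\wh F\times T^*\T^d$ by a free action of $\Z/6$. It is the completion of a Stein domain $E_0$, which is Weinstein after a small perturbation in its interior. Its skeleton lies in $\{p=0\}$. Let
\[
A=\begin{pmatrix}1&6\\6&37\end{pmatrix}\oplus I_{d-2}\in SL(d,\Z).
\]
This matrix is symmetric and congruent to the identity modulo $6$. Let $w\in\R^d$ be an eigenvector for its eigenvalue $\mu=19+6\sqrt{10}>1$.

\begin{defn}
Let $U=\{\langle w,p\rangle>0\}\subset\wh E_0$. This set is the symplectization of an open subset $G\subset\p E_0$. Let $G_-\subset\p E_0$ correspond in the same way to $\{\langle w,p\rangle<0\}$. Let $L\subset U$ be the Lagrangian $n$-torus $\{u\in\p F,\ p=w\}$.
\end{defn}

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item There is a map $\T^d\to E_0$ that is an isomorphism on integral homology and whose image normally generates $\pi_1(E_0)$.
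\item The complex vector bundle $TE_0$ is trivial, and $G_-\to E_0$ is a homotopy equivalence.
\item $\pi_2(\wh E_0,L)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(x,y,\zeta)\mapsto(\zeta^2x,\zeta^3y)$ identifies the quotient of $\{y^2=x^3+1\}\times\C^*$ by $\Z/6$ with $\C^2\setminus\{y^2=x^3\}$. So the mapping torus $Y$ of $\phi$ is homotopy equivalent to the trefoil complement, and $E_0\simeq Y\times\T^{d-1}$. For (1), take the product of a meridian with $\T^{d-1}$.

The bundle $TE_0$ is the sum of a trivial bundle and a line bundle pulled back from $Y$, and $H^2(Y;\Z)=0$. Also $G_-\times\R\cong\{\langle w,p\rangle<0\}$, whose inclusion in $\wh E_0$ is a homotopy equivalence. This proves (2).

Finally, $L\subset\wh E_0$ is a map of bundles over $\T^d$ which on fibres is, up to homotopy, the inclusion $\p F\subset F$. So $\wh E_0$ is aspherical and $\pi_1(L)\to\pi_1(\wh E_0)$ is injective. This proves (3).
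\end{proof}

\subsection{Non-vanishing}

In this subsection $X$ is any Liouville domain whose boundary contains $G$. Then $L\subset U\subset\wh X$.

\begin{lemma}\label{lem:discs}
For every $b>0$ there is a compatible almost complex structure $J$ on $\wh X$, cylindrical at infinity, such that every nonconstant $J$-holomorphic disc with boundary on $L$ has area greater than $b$.
\end{lemma}

\begin{proof}
Fix a compatible $J_0$ on $\wh E_0$ that is cylindrical at infinity, and hence geometrically bounded. By the monotonicity lemma there is a compact neighbourhood $P\subset\wh E_0$ of $L$ such that any connected $J_0$-curve in $P$ with boundary on $L\cup\p P$ that meets both $L$ and $\p P$ has area greater than $b$.

Since $A\equiv I$ modulo $6$, the formula
\[
\Psi(u,\theta,p)=\bigl(u,\ A\theta,\ w+A^{-1}(p-w)\bigr)
\]
defines a symplectomorphism of $\wh E_0$, and $\Psi(L)=L$. On the point $\Psi^j(u,\theta,p)$ the function defining $U$ takes the value
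\[
|w|^2+\mu^{-j}\langle w,p-w\rangle .
\]
So $\Psi^j(P)\subset U\subset\wh X$ for large $j$. Take $J=\Psi^j_*J_0$ on $\Psi^j(P)$ and extend it to $\wh X$. A $J$-holomorphic disc with boundary on $L$ and area at most $b$ cannot leave $\Psi^j(P)$. It is therefore a disc in $(\wh E_0,L)$. By Lemma~\ref{lem:top}(3) it has zero area, so it is constant.
\end{proof}

\begin{prop}\label{prop:nonzero}
$R(K)\neq0$ for every compact set $K\subset\wh X$ containing $L$.
\end{prop}

\begin{proof}
We run the argument of \cite[\S5a]{Se} below a fixed action. Fix $b>0$, an almost complex structure $J$ as in Lemma~\ref{lem:discs}, a point $x_0\in L$ and a spin structure on $L$. Let $H$ be negative on $K$, and let $x$ be an orbit with $\cA_H(x)\leq b$. Let $\kappa_H(x)$ be the signed count of rigid solutions $u:[0,\infty)\times S^1\to\wh X$ of Floer's equation such that
\begin{itemize}
\item $u(s,\cdot)\to x$ as $s\to\infty$,
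\item $u(0,\cdot)$ lies in $L$ and is contractible in $L$,
\item $u(0,0)=x_0$.
\end{itemize}
We use a generic domain dependent almost complex structure that equals $J$ along $s=0$. The integral of $\lambda$ over $u(0,\cdot)$ vanishes, so the energy of $u$ is
\[
\cA_H(x)+\int_{S^1}H(t,u(0,t))\,dt<\cA_H(x)\leq b .
\]
Hence no disc can bubble off, and no sphere can by exactness. The inequality also gives $\kappa_H(x)=0$ when $\cA_H(x)\leq0$. So $\kappa_H$ is a chain map $CF^{(-1,b]}(H)\to\Q$. The same energy bound holds for monotone homotopies of such Hamiltonians. The maps $\kappa_H$ therefore commute with continuation maps on homology, and they define
\[
\kappa:SH^{(-1,b]}(K)\to\Q .
\]

To compute $\kappa(1)$, take $H$ small, glue in the cap that defines the unit, and switch off the Hamiltonian. All energies stay below $b$. We find that $\kappa(1)$ counts $J$-holomorphic discs through $x_0$ whose boundary is contractible in $L$. These have zero area, so the only one is the constant disc, which is regular. Thus $\kappa(1)=\pm1$. The unit is nonzero in $SH^{(-1,b]}(K)$ for every $b>0$, and so it is nonzero in $R(K)$.
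\end{proof}

\section{Effect of contact connected sum}

In this section we prove Theorem~\ref{thm:split}. Put $M=M_0\#\cdots\#M_k$. Since the $M_i$ are connected, $M$ does not depend on where the sums are made.

\subsection{A symmetric neck}

Let $\lambda_0$ be the radial Liouville form on $\C^{n-1}$. A \emph{tube} is a neighbourhood of a transverse knot, identified with
\[
\bigl(\{(t,z)\in S^1\times\C^{n-1}\mid |z|<2\varepsilon\},\ dt+\lambda_0\bigr).
\]
Every nonempty open set contains tubes, for small $\varepsilon$. For each $i\geq1$ choose one tube in $M_i$ and one in $M_0$. Take them disjoint from one another, and disjoint from a chosen copy of $G$ in each $M_i$ that contains one.

Choose contact forms $\alpha_i$ on $M_i$ that equal $dt+\lambda_0$ on the tubes. Write the symplectization of $M_i$ as $((0,\infty)\times M_i,\,r\alpha_i)$. The torus $L$ lies in a level set of $\langle w,p\rangle$, which is a cross-section of $U$. So when $M_i$ contains $G$ we may also arrange that $L\subset\{1\}\times M_i$. After rescaling $z$ by $\sqrt r$, the cone over a tube becomes $\{|z|^2<4\varepsilon^2r\}$, with Liouville form $r\,dt+\lambda_0$.

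For each pair of tubes, attach a Weinstein $1$-handle \cite{We} to $\bigsqcup_i(0,1]\times M_i$ at the two points $t=0$, $z=0$. Let $C$ be the completion of the result. The model handle is the product of a two-dimensional $1$-handle with $(\C^{n-1},\lambda_0)$, and the gluing maps are the identity in $z$. Following the Liouville flow, we see that $C$ contains an open set
\[
O=B\times\{|z|<\varepsilon\},\qquad \lambda|_O=\lambda_B+\lambda_0 .
\]
Here $(B,\lambda_B)$ is the surface obtained from $2k$ annuli $((\tfrac12,1]\times S^1,r\,dt)$ by joining them in pairs with $1$-handles and completing at the top. Let $\ell\subset B$ be the union of the stable manifolds of the $k$ saddle points. It is closed in $B$.

The complement in $C$ of the stable manifolds of the handles is the symplectization of $M$. Hence, for \emph{every} Liouville filling $X$ of $M$,
\begin{equation}\label{eq:inX}
O\setminus(\ell\times\{0\})\subset\wh X .
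\end{equation}

Fix $0<\delta<\varepsilon/4$. By taking the handles thin and rotationally symmetric in $z$, we get a cross-section $\Sigma\cong M$ with two properties. It agrees with $\bigsqcup_i\{1\}\times M_i$ outside $O\cap\{|z|<\delta\}$, and $\Sigma\cap O$ is invariant under $U(n-1)$. Write
\[
\Sigma=N\cup K,\qquad N=\Sigma\cap O\cap\{|z|\leq\delta\},\qquad K=K_0\sqcup\dots\sqcup K_k,
\]
where $K_i\subset\{1\}\times M_i$ is the complement of the open tubes $\{|z|<\delta\}$.

Write $z=(z_1,z')$ with $z'=(z_2,\dots,z_{n-1})$. The coordinate $z_2$ exists because $n\geq3$. By symmetry, the functions $r_\Sigma$, $|z|^2$ and $|z'|^2$ Poisson commute near $\Sigma\cap O$. Let $\chi$ be a bump function with small support that takes the value $1$ only at $1$. Let $\beta$ be strictly decreasing on $[0,\varepsilon^2/4]$ and zero afterwards. Then
\begin{equation}\label{eq:inv}
\bigl(\chi(r_\Sigma),\ \ \chi(r_\Sigma)\beta(|z|^2),\ \ \chi(r_\Sigma)\beta(|z|^2)|z'|^2\bigr)
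\end{equation}
extends by zero to a map on $\wh X$ with Poisson commuting components. In particular $N$ and $K$ commute.

\begin{lemma}\label{lem:neck}
For every Liouville filling $X$ of $M$ we have $R(N)=0$.
\end{lemma}

\begin{proof}
The set $N$ is compact and disjoint from $\ell\times\{0\}$. So there is $\eta\in(0,\delta)$ such that $N$ has no point $(\sigma,z)$ with $\sigma\in\ell$ and $|z|\leq\eta$. Put
\[
N'=N\cap\{|z'|\geq\eta\},\qquad N''=N\cap\{|z'|\leq\eta\}.
\]
These sets commute, by \eqref{eq:inv}.

Move $N'$ by the translations $z_1\mapsto z_1+3\delta\tau$, $0\leq\tau\leq1$. At the end $|z_1|\geq2\delta$, so $N'$ is displaced. Throughout the motion $z'\neq0$.

Move $N''$ by the translations $z_2\mapsto z_2+3\eta\tau$, $0\leq\tau\leq1$. At the end $|z'|\geq2\eta$, so $N''$ is displaced. A point $(\sigma,z)\in N''$ that passes through $z=0$ has $z_1=0$. It therefore has $|z|\leq\eta$, and so $\sigma\notin\ell$.

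In both cases $|z|\leq4\delta<\varepsilon$ throughout. So each motion sweeps out a compact subset of $O\setminus(\ell\times\{0\})$. The translations are generated by linear functions of $z$. Cutting these off near the swept sets and using \eqref{eq:inX}, we see that $N'$ and $N''$ are displaceable in $\wh X$. By (P3), $R(N')=R(N'')=0$. Lemma~\ref{lem:excise} now gives $R(N)=0$.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Put $R_i=R(K_i)$. By (P2), Lemmas~\ref{lem:excise} and~\ref{lem:neck}, and (P4),
\[
RFH(X)\cong R(\Sigma)\cong R(K)\cong R_0\times\dots\times R_k .
\]

If $M_i$ contains $G$, then $G$ survives in $M$ and $L\subset K_i$. So $R_i\neq0$ by Proposition~\ref{prop:nonzero}.

For (2), we may assume that $X$ is formed from the $X_i$ by attaching the handles above. Then $\wh X$ contains all of $O$, and $X_i$ is a Liouville subdomain with boundary $\{1\}\times M_i=K_i\cup T_i$, where $T_i$ is the union of the closed tubes $\{|z|\leq\delta\}$. The sets $K_i$ and $T_i$ commute, because $|z|$ is Reeb invariant. Translation by $3\delta$ in $z_1$ displaces $T_i$ inside $O$. By (P3), Lemma~\ref{lem:excise} and (P2),
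\[
R_i\cong R(\p X_i)\cong RFH(X_i).\qedhere
\]
\end{proof}

\section{An exotic ball}\label{s:ball}

We now make $E_0$ contractible by attaching handles in $G_-$. Some of the handles are critical. To control their effect we attach all of them to a subcritical subdomain, so that Lemma~\ref{lem:excise} applies.

We use the following form of Gromov's $h$-principle for isotropic immersions \cite{EM}, \cite[Chapter 7]{CE}. Let $S$ be a closed manifold of dimension at most $n-1$, and let $(Y,\xi)$ be a contact manifold of dimension $2n-1$. Any map $S\to Y$ covered by an isotropic monomorphism $TS\to\xi$ is homotopic, together with the monomorphism, to an isotropic immersion. By general position, this immersion can be taken to be an embedding.

\subsection{A subcritical subdomain}

By Lemma~\ref{lem:top}(2), the map of Lemma~\ref{lem:top}(1) can be homotoped into $G_-$, and the contact distribution is trivial along it. So it is homotopic to a Legendrian embedding $\T^d\to G_-$. The cone over a standard neighbourhood of this torus in $G_-$ is
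\[
\cO=\{(r,t,y)\in(0,\infty)\times(-\epsilon,\epsilon)\times T^*\T^d\mid |y|<\epsilon r\}\subset\wh E_0,
\qquad\lambda=r\,dt+\lambda_{\mathrm{can}} .
\]

Let $D$ be a small closed disc centred at $(1,0)$ in the $(r,t)$-plane, and let $\lambda_D$ be its radial Liouville form. Choose a function $f(r,t)$ with compact support in $(\tfrac12,\infty)\times(-\epsilon,\epsilon)$ such that $r\,dt+df=\lambda_D$ near $D$. Fix $0<\delta<\epsilon/4$ and a cutoff function $\chi$ that equals $1$ near $[0,\delta]$ and vanishes beyond $2\delta$. Then $g=\chi(|y|)f(r,t)$ has compact support in $\cO$. Put $\lambda'=\lambda+dg$, with Liouville field $Z'$.

Near $D\times\{|y|\leq\delta\}$ we have $\lambda'=\lambda_D+\lambda_{\mathrm{can}}$. Rounding the corners of this product gives a subcritical Liouville subdomain $Q\simeq\T^d$ of $(\wh E_0,\lambda')$. Let $D'\subset D$ be the concentric disc of half the radius. We round the corners away from
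\[
N_0=D'\times\{|y|=\delta\}\subset\p Q .
\]

The function $g$ Poisson commutes with $|y|$, so $Z'|y|=|y|$ on $\cO$. Hence the trajectories of $Z'$ that start near $N_0$ run to infinity inside $\cO$. Take a large domain containing $Q$ and the support of $g$, and push its boundary down along these trajectories. We obtain a Liouville domain $E_0'\supset Q$ with completion $(\wh E_0,\lambda')$, whose boundary $\Sigma_0$ contains a neighbourhood of $N_0$ in $\p Q$. The Liouville flow identifies $\Sigma_0$ with $\p E_0$ and carries $N_0$ into $G_-$.

\subsection{Handle attachment}

\begin{lemma}\label{lem:handles}
By attaching Weinstein handles to $Q$ inside the interior of $N_0$, one can obtain a contractible flexible Weinstein domain $Q^+$.
\end{lemma}

\begin{proof}
We have $N_0\cong D^2\times\T^d\times S^{d-1}$. Deleting the boundary of $D^2$ and a point of $S^{d-1}$ gives an open set $\Omega\subset N_0$ such that $\Omega\to Q$ is a homotopy equivalence. We attach all handles in $\Omega$, or in what $\Omega$ has become after the earlier surgeries. We keep the names $Q$ and $\Omega$ during the process.

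The map $\Omega\to Q$ stays $(n-1)$-connected. Indeed, the union of $\Omega$ with a handle of index $j\leq n$ is obtained from the surgered set by attaching a cell of dimension $2n-j\geq n$. So for $2\leq j\leq n$ every class in $\pi_{j-1}(Q)$ is represented by a map $S^{j-1}\to\Omega$.

Suppose that $TQ$ is trivialized as a complex bundle, as it is at the start. Along the sphere, the trivialization identifies $\xi\oplus\C$ with
\[
\C^n=(TS^{j-1}\otimes\C)\oplus\C^{n-j}\oplus\C .
\]
Since $\pi_{j-1}(S^{2n-1})=0$, we may deform this identification until it matches the two final summands $\C$. This gives an isomorphism $(TS^{j-1}\otimes\C)\oplus\C^{n-j}\cong\xi$. The $h$-principle realizes it by an isotropic sphere in $\Omega$ with a trivialized conformal symplectic normal bundle. The trivialization of $TQ$ extends over the handle attached with this framing.

Use such handles, of indices $j=2,\dots,n-1$, to kill $\pi_1,\dots,\pi_{n-2}$ in turn. The result is $(n-2)$-connected and has the homotopy type of a finite complex of dimension $n-1$. So it is a wedge of $(n-1)$-spheres. Represent a basis of $H_{n-1}$ by disjoint Legendrian spheres in $\Omega$. Stabilize each of them so that the link is loose, and attach $n$-handles along it. The resulting domain $Q^+$ is contractible and flexible.
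\end{proof}

Attach the same handles to $E_0'$ and call the result $E'$. Then $Q^+$ and $E_0'$ are Liouville subdomains of $\wh E'$. Through the identification $\Sigma_0\cong\p E_0$ we may also attach these handles to $E_0$. This gives a Weinstein domain $E$. The completions of $E$ and $E'$ differ only by the exact term $dg$ in the Liouville form, so $RFH(E)\cong RFH(E')$.

\begin{prop}\label{prop:ball}
$E$ is diffeomorphic to $D^{2n}$, and $\p E$ contains $G$.
\end{prop}

\begin{proof}
Since $Q^+$ is contractible, $E$ is homotopy equivalent to the mapping cone of $Q\to E_0$. This is the map of Lemma~\ref{lem:top}(1), so the cone is acyclic and simply connected. Thus $E$ is contractible. It has only handles of index at most $n$, and $n\geq3$, so $\p E$ is simply connected. By the $h$-cobordism theorem, $E$ is a ball. All surgeries took place in $G_-$, so $G$ is untouched and is not dense.
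\end{proof}

\begin{prop}\label{prop:same}
$RFH(E)\cong RFH(E_0)$ as rings.
\end{prop}

\begin{proof}
We work in $\wh E'$. Let $K$ be the closure of $\Sigma_0\setminus N_0$. Then
\[
\Sigma_0=N_0\cup K,\qquad \p E'=N\cup K,
\]
where $N$ is the result of the surgeries on $N_0$. Near $\p N_0$ the two hypersurfaces coincide. There the Reeb flow is the geodesic flow in $y$, and it fixes the coordinate in $D$. A suitable function of the distance to the centre of $D$ therefore extends, by constants, to a Reeb invariant function on each hypersurface. So $K$ commutes with $N_0$, and $K$ commutes with $N$.

Both $N_0$ and $N$ lie in $Q^+$. Since $Q^+$ is flexible, (P2) gives $R(Q^+)\cong SH(Q^+)=0$. By (P1), $R(N_0)=R(N)=0$. Applying Lemma~\ref{lem:excise} twice, and then (P2), we get
\[
RFH(E)\cong R(\p E')\cong R(K)\cong R(\Sigma_0)\cong RFH(E_0).\qedhere
\]
\end{proof}

\section{Finiteness of the idempotent rank}\label{s:finite}

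It remains to find the idempotents of $RFH(E_0)$. As in \cite{Mc1} and \cite{Zh}, gradings confine them to a small part of the ring.

\begin{prop}\label{prop:idem}
The ring $RFH(E_0)$ has no even idempotents other than $0$ and $1$.
\end{prop}

\begin{proof}
Let $s$ be the radial coordinate of $\wh F$, with $\p F=\{s=1\}$. Choose an unbounded function $h(s)$ that vanishes for $s\leq\frac12$, has $h'>0$ for $s>\frac12$, and has $h(1)=1$. Extend it by zero over $F$. We compute with the cross-section
\[
\Sigma=\{h(s)+|p|^2=1\}\subset\wh E_0 .
\]

\emph{Step 1: idempotents have grading zero.} Trivialize the canonical bundle, using Lemma~\ref{lem:top}(2). The groups $SH^{(a,b]}(\Sigma)$ are graded by $\Z\times\Z^d$. The first factor is the degree, and the second is the class of the projection of an orbit to $\T^d$. Products add this grading. For each of the $d+1$ coordinates of $\Z\times\Z^d$, multiplying homogeneous elements by that coordinate defines a derivation $\Delta$ of $R(\Sigma)$.

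Let $e$ be an even idempotent. Then $\Delta e=2e\,\Delta e$. Multiplying by $e$ gives $e\,\Delta e=0$, and so $\Delta e=0$. This holds for all $d+1$ derivations, and we work in characteristic zero. Therefore $e$ lies in the subring
\[
R^0=\varinjlim_b\varprojlim_a S^{(a,b]},
\]
where $S^{(a,b]}\subset SH^{(a,b]}(\Sigma)$ is the summand of grading $(0,0)$.

\emph{Step 2: the generators of grading zero.} We use Hamiltonians that are V-shaped functions of $r_\Sigma$, as in \cite[\S2]{CO}. In a given action window, the generators come from the constant orbits on $\Sigma$ and from the closed Reeb orbits, traversed forwards or backwards. The constant orbits have action close to $0$ and contribute $H^*(\Sigma)$. Since $\Sigma$ is connected, their contribution in degree $0$ is spanned by the unit.

The Reeb flow preserves $p$ and moves $\theta$ in the direction of $p$. So a closed orbit with class $0\in\Z^d$ has $p=0$ and $s=1$. It is a $j$-fold cover of a circle $\p F\times\{\theta\}$, where $j\in\Z\setminus\{0\}$ and $j<0$ means that it is traversed backwards. Its action is close to $j\tau$, where $\tau=\int_{\p F}\lambda_F>0$.

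Near these orbits, $(s,p)$ are action coordinates and the Hamiltonian depends only on them. In the trivialization given by the Lagrangian tori on which $(s,p)$ is constant, the linearized flow is a shear and has mean index $0$. Our trivialization extends over $F$, and relative to it the tangent line of $\p F$ turns $\chi(F)=-1$ times. So the $j$-fold cover has mean index $2j\chi(F)=-2j$. The Conley--Zehnder index of an orbit produced by a small perturbation differs from this by at most $n$ \cite{SZ}. Its degree $n-\mu_{CZ}$ thus lies in $[2j,\,2j+2n]$. Degree $0$ can occur only for $-n\leq j\leq-1$.

\emph{Step 3: conclusion.} Fix $0<c<\tau$. By Step 2,
\[
S^{(-c,c]}=\Q\cdot1,\qquad S^{(a,b]}=0\quad\text{if }a>0\text{ or }b<-n\tau .
\]
Hence $R^0=S^{(a,c]}$ for every $a<-n\tau$. The exact sequence
\[
S^{(a,-c]}\to S^{(a,c]}\to S^{(-c,c]}
\]
lets us write $e=t\cdot1+\nu$, where $t\in\Q$ and $\nu$ comes from $\varprojlim_aS^{(a,-c]}$. By (P1), $\nu^m$ comes from $\varprojlim_aS^{(a,-mc]}$, which is zero when $mc>n\tau$. So $\nu$ is nilpotent. If $t=0$, then $e$ is nilpotent and $e=0$. If $t\neq0$, then $e$ is invertible and $e=1$.
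\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
By Proposition~\ref{prop:ball}, $E$ is diffeomorphic to $D^{2n}$ and $\p E$ contains $G$. Propositions~\ref{prop:same} and~\ref{prop:idem} give $\rho(RFH(E))\leq1$. Proposition~\ref{prop:nonzero}, applied to a cross-section of $\wh E$ that contains $L$, gives $RFH(E)\neq0$. Hence $\rho(RFH(E))=1$.
\end{proof}

\end{document}
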